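\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\soc}{\operatorname{soc}\nolimits}
\newcommand{\gr}{\operatorname{gr}\nolimits}
\newcommand{\La}{\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{setup}{Setup}

\begin{document}

\title[Tree classes for quantum complete intersections]{A short proof of the Bergh--Erdmann theorem on quantum complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergh and Erdmann determined the tree classes of the stable Auslander-Reiten components of a quantum complete intersection whose exponents are equal and whose commutators are roots of unity. We give a short proof of their theorem, using basic Auslander-Reiten theory and the $\Ext$-algebra of the simple module. The proof works for arbitrary nonzero commutators.
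\end{abstract}

\maketitle

\section{Introduction}

A component of the stable Auslander-Reiten quiver of a selfinjective algebra is determined, up to a covering, by its tree class. For group algebras, Webb showed in \cite{Webb} that this is a finite or infinite Dynkin diagram or a Euclidean diagram, and Erdmann proved in \cite{Erdmann} that only $A_{\infty}$ occurs for wild blocks. Analogues of Webb's theorem were later obtained for selfinjective algebras, in \cite{EHSST} under finite generation of cohomology, and by Kerner and Zacharia in \cite{KernerZacharia} under finite complexity.

In \cite[Theorem 3.6]{BerghErdmann}, Bergh and Erdmann treated the quantum complete intersections with equal exponents and with roots of unity as commutators. They showed that every stable component has tree class $A_{\infty}$, except for a single component when the algebra has dimension four. Their proof, the only one we know of, passes through skew group algebras to a homogeneous quantum complete intersection. It then eliminates the other diagrams on the list of Kerner and Zacharia, by Erdmann's method of studying kernels of irreducible maps. This takes rank varieties, Dade's Lemma and finite generation over Hochschild cohomology, with a separate argument for exterior algebras.

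In this paper, we give a proof which needs none of these tools, and no theorem of Webb type. Suppose that an irreducible map is surjective, while its cosyzygy is injective. We show that its kernel is then a proper summand of the cone of an element of $\Ext^3(k,k)$. Over the algebras in question, a dimension count shows that such a cone has only the obvious decomposition, if any. The tree class is then found by comparing dimensions in Auslander-Reiten sequences. The orders of the commutators play no role, and most unequal exponents are covered at no extra cost.

Several ideas are borrowed. As in \cite{Erdmann} and \cite{BerghErdmann}, the starting point is the factorization property of irreducible maps due to Auslander and Reiten. Controlling the shape of a component through the injectivity or surjectivity of the syzygies of its irreducible maps is the method of Green and Zacharia \cite{GreenZacharia}, continued in \cite{KernerZacharia}. These papers use that the \emph{syzygy} of an irreducible surjection is surjective unless the kernel is simple; the additional ingredient here is a statement about the \emph{cosyzygy}. Finally, our cones are analogues of the modules $L_{\zeta}$, whose decompositions were studied by Carlson \cite{Carlson} for groups and by Farnsteiner \cite{Farnsteiner} for group schemes.

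\section{Preliminaries}

In this section, $k$ is an algebraically closed field and $\La \neq k$ is a finite dimensional local selfinjective $k$-algebra, with radical $J$ and socle $S$. Modules are finite dimensional left modules, and $|M|$ denotes the dimension of $M$. A module is \emph{reduced} if it has no nonzero free summand, that is, if $S$ annihilates it.

The stable module category is triangulated, with shift $[1] = \Omega^{-1}$, and short exact sequences give triangles (cf.\ \cite[I.2]{Happel}). We always take $M[i]$ to be reduced, so that $k[-1] = J$ and $k[1] = \La/S$. A nonzero homomorphism from $k$ to a reduced module remains nonzero in the stable category, since it would otherwise extend to an embedding of $\La$.

We use the following standard facts; for the first three, see \cite[IV.3, V.5, VII.1--2, X.1]{ARS}. All our irreducible maps go between reduced modules, at least one of which is indecomposable.

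\begin{enumerate}
\item[(F1)] The translate $\tau$ is the composite of $\Omega^2$ with the twist by the Nakayama automorphism. Hence $|(\tau^n M)[i]| = |M[i-2n]|$ for every reduced module $M$ and all $i,n \in \mathbb{Z}$.

\item[(F2)] Let $X$ be indecomposable and nonprojective, and write the Auslander-Reiten sequence (AR-sequence) ending in $X$ as
$$0 \to \tau X \to E(X) \oplus P \to X \to 0,$$
with $E(X)$ reduced and $P$ free. Then $P=0$ unless $X \simeq \La/S$, in which case $\tau X \simeq J$ and $E(X) \simeq J/S$. The operation $E$ commutes with $\tau$ and $[1]$. For every nonzero summand $Y$ of $E(X)$, there are irreducible maps $\tau X \to Y$ and $Y \to X$. If $Y$ is indecomposable, then its multiplicity in $E(X)$ equals that of $\tau X$ in $E(Y)$.

\item[(F3)] An irreducible map $g \colon M \to N$ is either injective or surjective, and not both. Every homomorphism representing $g[i]$ is again irreducible. In particular, $g[i]$ is injective if $|M[i]| < |N[i]|$, and surjective otherwise.

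\item[(F4)] \cite[IV.1.7, IV.1.8]{ASS} Let $0 \to U \xrightarrow{u} V \xrightarrow{v} W \to 0$ be exact. If $v$ is irreducible, then $U$ is indecomposable, and every noninjective homomorphism starting in $U$ factors through $u$. If $u$ is irreducible, then $W$ is indecomposable, and every nonsurjective homomorphism ending in $W$ factors through $v$.

\item[(F5)] (Auslander, \cite[IV.5.4]{ASS}) A component of the AR-quiver of $\La$ whose modules have bounded dimension is the whole AR-quiver.

\item[(F6)] (Riedtmann, \cite{Riedtmann}) Every stable component $\Theta$ has a covering $\mathbb{Z}T \to \Theta$, where the tree $T$ is the \emph{tree class} of $\Theta$; multiplicities are recorded as a valuation on $T$. When all multiplicities are one, this means the following. Divide the vertices of $T$ into even and odd ones, so that neighbors $s \sim t$ have opposite parity, and let $T_m$ be the set of those with the parity of $m$. Then the modules in $\Theta$ can be listed, possibly with repetitions, as $X_{t,m}$ for $m \in \mathbb{Z}$ and $t \in T_m$, in such a way that
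$$\tau X_{t,m} \simeq X_{t,m+2}, \qquad E(X_{t,m}) \simeq \bigoplus_{s \sim t} X_{s,m+1}.$$
\end{enumerate}

Our first lemma is the key to the proof. It describes what happens when an irreducible surjection has an injective cosyzygy.

\begin{lemma}\label{switch}
Let $0 \to L \xrightarrow{f} M \xrightarrow{g} N \to 0$ be exact, with $g$ irreducible and $g[1]$ injective. Then the following hold in the stable category.
\begin{enumerate}
\item The morphism $f$ factors through $k[-2]$.
\item The module $L$ is a proper direct summand of the cone of some morphism $\zeta \colon k[-3] \to k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel of $g$ and the cokernel of $g[1]$ are indecomposable by (F4), and nonprojective since these maps do not split. The cokernel is a cone of $g[1]$, so we may identify it with $L[2]$ in such a way that the composite of $N[1] \to L[2]$ and $f[2]$ is stably zero. Choose a maximal submodule of $L[2]$. By (F4), its inclusion factors through $N[1] \to L[2]$, and is therefore annihilated by $f[2]$. Shifting back, we obtain a triangle
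$$k[-3] \xrightarrow{\delta} W \xrightarrow{\psi} L \to k[-2]$$
with $f \psi = 0$. This proves (1).

If $\psi = 0$, then $L$ is a summand of $k[-2]$, and (2) holds with $\zeta = 0$. Suppose that $\psi \neq 0$, and choose an embedding $\beta \colon k \to L$. The projection $L \to L/\beta(k)$ factors through $f$ by (F4), so it annihilates $\psi$. Hence $\psi = \beta \gamma$ for some $\gamma \colon W \to k$. Since $f \beta \neq 0$ and $f \beta \gamma = 0$, the morphism $\gamma$ is not invertible. Put $\zeta = \gamma \delta$, and complete to a morphism of triangles
$$\xymatrix{
k[-3] \ar[r]^{\delta} \ar@{=}[d] & W \ar[r]^{\psi} \ar[d]^{\gamma} & L \ar[r] \ar[d]^{\sigma} & k[-2] \ar@{=}[d] \\
k[-3] \ar[r]^{\zeta} & k \ar[r]^{\iota} & Z \ar[r] & k[-2]. }$$
As $\beta \zeta = \psi \delta = 0$, there is a morphism $\rho \colon Z \to L$ with $\beta = \rho \iota$. Then
$$\rho \sigma \psi = \rho \iota \gamma = \beta \gamma = \psi \neq 0,$$
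so $1 - \rho\sigma$ is not invertible. The stable endomorphism ring of $L$ is local, hence $\rho\sigma$ is invertible, and $\sigma$ is a split monomorphism. It is not an isomorphism, because $\gamma$ is not.
\end{proof}

We now turn to the shape of the components, under the hypothesis
\begin{equation}\tag{G}
\dim \Ext_{\La}^n(k,k) \text{ tends to infinity, and is bounded by a polynomial in } n.
\end{equation}
Then the modules $k[i]$ are pairwise nonisomorphic, and $|\tau^n J| \to \infty$ as $n \to \infty$. Moreover, for any reduced module $X$, the ranks in its minimal projective and injective resolutions are $\dim \Ext_{\La}^n(X,k)$ and $\dim \Ext_{\La}^n(k,X)$. Both are at most $|X| \dim \Ext_{\La}^n(k,k)$, so $|\tau^n X|$ grows at most polynomially as $n \to \pm \infty$.

The next lemma disposes of the only finite trees we shall meet. Its two arguments are of a kind familiar from the study of Euclidean components, cf.\ \cite{Webb} and \cite[Section 4]{Kulshammer}.

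\begin{lemma}\label{star}
Assume \emph{(G)}, and let $\Theta$ be a stable component in which all multiplicities are one. Then its tree class $T$ is not a finite tree with exactly one vertex of degree three.
\end{lemma}

\begin{proof}
The dimensions of the modules in a stable component are unbounded. This follows from (G) if the component contains $J$, and from (F2) and (F5) if it does not. We suppose that $T$ is such a tree, and show that they are bounded.

Assume first that $\Theta[1] = \Theta$. The modules $X \in \Theta$ for which $E(X)$ has three indecomposable summands form a single $\tau$-orbit. Such a module therefore satisfies $X[1] \simeq \tau^j X$ for some $j$, and (F1) gives $|X[i+1]| = |X[i-2j]|$ for all $i$. Since $2j+1 \neq 0$, the sequence $|X[i]|$ is periodic, so the dimensions in the $\tau$-orbit of $X$ are bounded. The inequality $|E(Y)| \le |Y| + |\tau Y|$ carries boundedness from any orbit to its neighbors, and there are only finitely many orbits.

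If $\Theta[1] \neq \Theta$, then these two components have the same tree class, and we may assume that $J \notin \Theta$. By the Perron-Frobenius Theorem, the adjacency matrix of $T$ has an eigenvector $(p_t)$ with positive entries and eigenvalue $\lambda > 0$. By (F2) and (F6), the positive numbers $u_m = \sum_{t \in T_m} p_t |X_{t,m}|$ satisfy
$$u_m + u_{m+2} = \lambda u_{m+1} \qquad (m \in \mathbb{Z}).$$
If $\lambda > 2$, then every nonzero solution of this recurrence grows exponentially in at least one direction, contrary to (G). If $\lambda = 2$, then every positive solution is constant, and if $\lambda < 2$, then every solution is bounded. Thus the $u_m$ are bounded, and so are the $|X_{t,m}|$.
\end{proof}

We close the section with a criterion for all stable components to have tree class $A_{\infty}$. Say that an irreducible map $g$ is of \emph{injective type} if $g[i]$ is injective for all $i \ll 0$, and of \emph{surjective type} if $g[i]$ is surjective for all but finitely many $i \in \mathbb{Z}$. Note that the second condition concerns both directions.

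\begin{theorem}\label{criterion}
Assume \emph{(G)}, and suppose that every irreducible map is of injective or surjective type. Then every stable component of $\La$ has tree class $A_{\infty}$.
\end{theorem}

\begin{proof}
Write $U \prec V$ if $|\tau^n U| < |\tau^n V|$ for all $n \gg 0$. Let $X$ be indecomposable and nonprojective. Call a nonzero summand $Y$ of $E(X)$ \emph{small} if $Y \prec X$ and $Y \prec \tau X$, and \emph{large} if $X \prec Y$ and $\tau X \prec Y$.

\emph{Step 1: every nonzero summand $Y$ is small or large.} Consider irreducible maps $\tau X \to Y \to X$. If both were of injective type, then $|\tau^{n+1}X| < |\tau^n X|$ for all $n \gg 0$. If both were of surjective type, then $|\tau^{n}X| < |\tau^{n+1} X|$ for all $n \ll 0$. Either gives an infinite strictly decreasing sequence of dimensions. So there is one map of each type, and the claim follows.

\emph{Step 2: the middle terms.} Since $\La/S$ is not $\tau$-periodic, (F2) gives
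\begin{equation}\label{mesh}\tag{$\dagger$}
|\tau^n E(X)| \le |\tau^n X| + |\tau^{n+1}X| \quad \text{for all $n$, with equality for $n \gg 0$.}
\end{equation}
Hence $E(X)$ is nonzero and large, and if $E(X) = Y \oplus Y'$ with both summands nonzero, then exactly one of them is small. Moreover, a small summand $Y$ is indecomposable. Indeed, if $Y_0$ is an indecomposable summand of $Y$, then $\tau X$ is a summand of $E(Y_0)$, so $|\tau^{n+1}X| \le |\tau^n Y_0| + |\tau^{n+1}Y_0|$. Two such summands would give $2|\tau^{n+1}X| \le |\tau^n Y| + |\tau^{n+1}Y|$, contradicting smallness.

It follows that $E(X)$ has at most three indecomposable summands. If there is one, it is large; if there are two, one is large and one is small; if there are three, all are small. By definition, an indecomposable $Y$ is small in $E(X)$ precisely when $\tau X$ is large in $E(Y)$. Since a large indecomposable summand is never repeated, (F2) shows that all multiplicities are one.

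\emph{Step 3: there is no infinite sequence $X_0, X_1, \dots$ of indecomposables with each $X_{i+1}$ small in $E(X_i)$.} Suppose there is one. For $i \ge 1$, the summands $\tau X_{i-1}$ and $X_{i+1}$ of $E(X_i)$ are large and small, respectively, so their direct sum is a summand. Put $D_i(n) = |\tau^n X_i| - |\tau^n X_{i+1}|$. Then (\ref{mesh}) gives
$$D_i(n) \ge D_{i-1}(n+1) \ge \cdots \ge D_0(n+i)$$
for all $n$. As $X_1 \prec X_0$, we can fix $n$ so that $D_0(n+i) > 0$ for all $i \ge 0$. Then $|\tau^n X_0| > |\tau^n X_1| > \cdots$, which is impossible.

\emph{Step 4: the tree.} Let $T$ be the tree class of a stable component. For neighbors $s$ and $t$, say that $s$ lies \emph{below} $t$ if $X_{s,m+1}$ is small in $E(X_{t,m})$. This is independent of $m$, and by Steps 1 and 2, exactly one of two neighbors lies below the other. Furthermore, each vertex has either one neighbor above it and at most one below, or exactly three neighbors, all below it. By Step 3, there is no infinite descending path.

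If some vertex has degree three, then the three paths leaving it descend, never branch, and terminate. This contradicts Lemma \ref{star}. So every vertex has degree at most two and a neighbor above it, and $T$ is an infinite path. It has an end, namely a vertex with no neighbor below it. Thus $T = A_{\infty}$.
\end{proof}

\section{Quantum complete intersections}

Let $k$ be an algebraically closed field, and let $c$ and $a_1, \dots, a_c$ be integers, all at least $2$. Let $(q_{ij})$ be a $c \times c$ commutation matrix over $k$, so that $q_{ii} = 1 = q_{ij}q_{ji}$. The corresponding \emph{quantum complete intersection} is
$$\La = k \langle x_1, \dots, x_c \rangle / (x_i^{a_i}, \, x_ix_j - q_{ij}x_jx_i).$$
It is local and selfinjective, and the monomials $x_1^{n_1} \cdots x_c^{n_c}$ with $0 \le n_i < a_i$ form a basis. We grade $\La$ by total degree, and put $d = \sum (a_i - 1)$. The basis shows that
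$$S = J^d, \qquad \soc (\La/S) = J^{d-1}/S.$$
The defining relations of $\La$ also give a presentation of the left module $J$. Namely, it has generators $e_i = x_i$ and relations
\begin{equation}\label{relations}\tag{$\ddagger$}
x_i e_j - q_{ij} x_j e_i = 0, \qquad x_i^{a_i-1} e_i = 0.
\end{equation}

The only cohomology we need is a K\"unneth formula. By \cite[Theorems 3.7 and 5.3]{BerghOppermann}, the algebra $\Ext_{\La}^*(k,k)$ is a twisted tensor product of the $\Ext$-algebras of $k$ over the rings $k[x_i]/(x_i^{a_i})$. Thus it has a basis of monomials $y_1^{\epsilon_1} \cdots y_c^{\epsilon_c} z_1^{n_1} \cdots z_c^{n_c}$ with $\epsilon_i \in \{0,1\}$ and $n_i \ge 0$, where the $y_i$ have degree one, the $z_j$ have degree two, and $y_i$ commutes with $z_j$ up to a nonzero scalar. Consequently $\dim \Ext_{\La}^n(k,k) = \binom{n+c-1}{c-1}$, so (G) holds. In degree three, we obtain:
\begin{equation}\tag{P}
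\text{every morphism $k[-2] \to k[1]$ is a sum of composites $k[-2] \to k \to k[1]$.}
\end{equation}

For the next three results, we make the following assumption.

\begin{setup}
Either $c \ge 3$, or $c=2$ and $a_1, a_2 \ge 3$. Thus $2 \le a_i \le d-1$ for all $i$.
\end{setup}

We begin with an elementary fact, which is also noted for homogeneous algebras in \cite[proof of Lemma 3.1]{BerghErdmann}.

\begin{lemma}\label{heart}
The module $J/S$ is indecomposable.
\end{lemma}

\begin{proof}
An endomorphism of $J/S$ sends each $x_j$ to a linear form $w_j$ modulo $J^2$. Since $S \subseteq J^3$, these forms satisfy $x_i w_j = q_{ij} x_j w_i$ in $\La$. Given $l \neq j$, there is an $i \neq j$ with $x_i x_l \neq 0$: take $i \notin \{j,l\}$ if $c \ge 3$, and $i = l$ if $c=2$. The monomial $x_i x_l$ does not occur in $x_j w_i$, so $x_l$ does not occur in $w_j$. Hence $w_j = \mu_j x_j$ for a scalar $\mu_j$, and the same equations show that all the $\mu_j$ are equal. An idempotent endomorphism therefore acts as $0$ or $1$ on the top of $J/S$, and so equals $0$ or $1$ by Nakayama's Lemma.
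\end{proof}

Next, we show that the cones in Lemma \ref{switch} can decompose in only one way.

\begin{lemma}\label{cone}
If the cone $Z$ of a morphism $\zeta \colon k[-3] \to k$ is decomposable in the stable category, then $Z \simeq k \oplus k[-2]$.
\end{lemma}

\begin{proof}
By (P), the morphism $\zeta[1]$ is represented by a homomorphism $h \colon k[-2] \to \La/S$ with image in the socle $J^{d-1}/S$. The pushout of $0 \to k[-2] \to \La^c \to J \to 0$ along $h$ is an exact sequence
$$0 \to \La/S \to X \to J \to 0, \qquad X = (\La/S \oplus \La^c) / \{ (h(w), -w) \mid w \in k[-2] \},$$
and $X$ is stably isomorphic to $Z[1]$. Since $h$ vanishes modulo $J^{d-1}$, we have
$$X / J^{d-1}X \simeq \La/J^{d-1} \oplus J/S.$$
By assumption, $X = X_1 \oplus X_2$ with neither summand projective. By Lemma \ref{heart} and the Krull-Schmidt Theorem, we may number the summands so that
$$X_1 / J^{d-1}X_1 \simeq \La/J^{d-1}, \qquad X_2 / J^{d-1}X_2 \simeq J/S.$$

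The module $X_1$ is cyclic and not free, so it is a quotient of $\La/S$. As for $X_2$, choose generators $e_1, \dots, e_c$ lifting $x_1, \dots, x_c \in J/S$. The left hand sides in (\ref{relations}) then lie in $J^{d-1}X_2$. Since $2 \le a_i \le d-1$, these relations hold in the associated graded module $\gr X_2 = \bigoplus_m J^m X_2 / J^{m+1}X_2$, which is therefore a quotient of $J$. But
$$|X_1| + |\gr X_2| = |X| = |\La/S| + |J|,$$
so $X_1 \simeq \La/S$ and $\gr X_2 \simeq J$. Taking leading terms shows that $|\soc X_2| \le |\soc (\gr X_2)| = 1$. Hence $X_2$ embeds in $\La$, with codimension one, and so $X_2 \simeq J$. Thus $Z[1] \simeq k[1] \oplus k[-1]$.
\end{proof}

We can now verify the hypothesis of Theorem \ref{criterion}.

\begin{theorem}\label{types}
Every irreducible map $g \colon M \to N$ is of injective or surjective type.
\end{theorem}

\begin{proof}
Call an integer $i$ a \emph{switch} if $g[i]$ is surjective and $g[i+1]$ is injective. If there is no switch, then either every $g[i]$ is surjective, or $g[i]$ is injective for all $i \ll 0$. So suppose there is one, and complete $g$ to a triangle
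$$L \xrightarrow{f} M \xrightarrow{g} N \to L[1].$$
By Lemmas \ref{switch} and \ref{cone}, at every switch $i$ we have $L[i] \simeq k$ or $L[i] \simeq k[-2]$. After replacing $g$ by a shift, we may therefore assume that $L = k$. The only possible switches are then $0$ and $-2$. Note that $f \neq 0$, since $g$ is not a split monomorphism, while $gf \colon k \to N$ is stably zero and hence zero. Thus $g$ is surjective, with kernel $f$.

If $g[i]$ is injective for some $i \le -2$, then $g$ is of injective type. Assume, then, that $g[i]$ is surjective for all $i \le -2$. It suffices to show that $g[1]$ is surjective, for then so is $g[i]$ for all $i \ge 1$.

The kernel of the surjection $g[-2]$ is $f[-2] \colon k[-2] \to M[-2]$. Every homomorphism $k[-2] \to J$ extends to a homomorphism $M[-2] \to \La$, whose image lies in $J$ because $M[-2]$ is reduced. Shifting twice, we see that every morphism $\xi \colon k \to k[1]$ factors through $f$. If $g[1]$ were injective, then $\xi$ would factor through $k[-2]$ by Lemma \ref{switch}(1). By (P), it would then be a sum of composites
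$$k \to k[-2] \to k \to k[1].$$
These all vanish, since $k$ is not a summand of $k[-2]$. This contradicts the fact that $\Ext_{\La}^1(k,k) \neq 0$.
\end{proof}

The main result follows. When the exponents are equal and the $q_{ij}$ are roots of unity, it is \cite[Theorem 3.6]{BerghErdmann}. Part (2) is classical, and we include the argument for completeness. Neither theorem covers the algebras with $c=2$ and exactly one exponent equal to $2$.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field, let $c, a_1, \dots, a_c \ge 2$ be integers, and let $(q_{ij})$ be any $c \times c$ commutation matrix over $k$. Put
$$\La = k \langle x_1, \dots, x_c \rangle / (x_i^{a_i}, \, x_ix_j - q_{ij}x_jx_i).$$
\begin{enumerate}
\item If $c \ge 3$, or if $a_i \ge 3$ for all $i$, then all stable components of $\La$ have tree class $A_{\infty}$.
\item If $c = a_1 = a_2 = 2$, then exactly one stable component has tree class $\tilde{A}_{12}$, and the remaining ones have tree class $A_{\infty}$.
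\end{enumerate}
\end{theorem}

\begin{proof}
Since (G) holds, part (1) follows from Theorems \ref{types} and \ref{criterion}.

In case (2) we have $J/S \simeq k^2$, so (F2) gives
$$E(k[i+1]) \simeq k[i] \oplus k[i], \qquad \tau (k[i+1]) \simeq k[i-1]$$
for all $i$. The modules $k[i]$ therefore form a stable component of tree class $\tilde{A}_{12}$, and induction along these AR-sequences gives $|k[\pm m]| = 2m+1$ for $m \ge 0$.

The reduced $\La$-modules are the modules over $B = \La/S \simeq k[x,y]/(x,y)^2$, and these are described by Kronecker's classification (cf.\ \cite[VIII.7, X.2]{ARS}). The indecomposable ones are $k$, two modules in each odd dimension greater than one, and modules $R_{\mu}(m)$ of dimension $2m$ for $\mu \in \mathbb{P}^1(k)$ and $m \ge 1$. The latter have AR-sequences
$$0 \to R_{\mu}(m) \to R_{\mu}(m-1) \oplus R_{\mu}(m+1) \to R_{\mu}(m) \to 0$$
over $B$, where $R_{\mu}(0) = 0$. The $k[i]$, being pairwise nonisomorphic, exhaust the indecomposables of odd dimension. By (F2), the AR-sequence over $\La$ ending in $R_{\mu}(m)$ consists of $B$-modules, so it is the one displayed. The remaining components are therefore tubes, of tree class $A_{\infty}$.
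\end{proof}

\end{document}
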